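\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\mcA}{{\mathcal{A}}}
\newcommand{\mcF}{{\mathcal{F}}}
\newcommand{\mcU}{{\mathcal{U}}}

\begin{document}
\title[A short proof of the Stepanoff theorem]{A short proof of the
Stepanoff theorem in separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Duda: an arbitrary mapping from a
separable Banach space into a space with the Radon--Nikod\'ym property is
G\^ateaux differentiable wherever it is pointwise Lipschitz, apart from a
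set in the Preiss--Zaj\'\i\v{c}ek class $\tilde\mcA$. The only
differentiability theorem used is the one for Lipschitz mappings of one
real variable. The derivative is linear because its graph is the kernel
of a seminorm. The same argument gives Hadamard differentiability.
\end{abstract}

\maketitle

\section{Introduction}

Stepanoff~\cite{S} showed that a function on $\R^n$ is differentiable at
almost every point at which it is pointwise Lipschitz.
Bongiorno~\cite{B} carried this over to G\^ateaux differentiability of
mappings from a separable Banach space into a space with the
Radon--Nikod\'ym property (RNP), with an Aronszajn null exceptional set.
For Lipschitz mappings, Preiss and Zaj\'\i\v{c}ek~\cite[Theorem~12]{PZ}
found an exceptional set in a smaller class~$\tilde\mcA$.
Duda~\cite[Theorem~10]{D} proved the common generalization of these two
results, which is Theorem~\ref{mainthm} below. Our purpose is to give a
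simpler proof of it.

The proof in~\cite{D} applies the Preiss--Zaj\'\i\v{c}ek theorem to
distance functions, obtains measurability through Lipschitz extensions
into $\ell_\infty$, and finds directional derivatives by a one-dimensional
Stepanoff theorem from~\cite{B}. It then shows that these derivatives are
additive outside a $\sigma$-directionally porous set, and appeals
to~\cite{PZ} again to cover that set by a member of~$\tilde\mcA$.
Zaj\'\i\v{c}ek later proved a general form of the additivity
step~\cite{Z2} and, by another porosity argument, deduced Hadamard
differentiability from Duda's theorem~\cite{Z1}. For real-valued functions,
the method of Mal\'y~\cite{M} quickly reduces a Stepanoff theorem to its
Lipschitz case (see~\cite{Z3}), and Mal\'y and Zaj\'\i\v{c}ek~\cite{MZ}
have such reductions for some vector-valued settings. For $\tilde\mcA$, a
reduction of this kind still leaves \cite[Theorem~12]{PZ} to be proved.
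There are also refinements, which we do not pursue, for mappings defined
on arbitrary sets and with other classes of exceptional sets; they are due
to Preiss~\cite[Theorem~4.2]{P} and to Kol\'a\v{r} and
Maleva~\cite{KM}.\footnote{We did not have the texts of~\cite{MZ}
and~\cite{P} at hand. The first is described from memory, the second
after~\cite{KM}.}

The present proof does not assume the Lipschitz case, so it also
reproves the Preiss--Zaj\'\i\v{c}ek theorem. It uses no porous sets and no
density points. We start with the distance to a piece of the graph of the
mapping, and close it under one elementary operation to get a countable
family of Lipschitz functions. At \emph{every} point of that piece, the
growth rates of these functions define a seminorm
(Lemma~\ref{seminorm}). Outside an explicit exceptional set, the kernel
of this seminorm is the graph of the derivative (Lemma~\ref{derivative}).
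The exceptional set is small along curves because a real function
which is differentiable at a minimum has derivative zero there
(Lemma~\ref{curves}).

Several ingredients are borrowed. The splitting into sets with a uniform
Lipschitz estimate is classical; it appears in~\cite{B,D}, together with
the differentiation of distance functions. Testing a numerical measure of
non-differentiability along curves comes from~\cite{PZ}. So does the
idea behind Lemma~\ref{seminorm}, which is to make an estimate in one
direction uniform and then move in a second direction; compare
also~\cite[Lemma~3]{BW} and~\cite[Lemma~5]{D}. A countable family of
Lipschitz envelopes is the tool of~\cite{M}, derivatives are described by
tangents to graphs in~\cite{AF}, and subspaces of good directions are
attached to points in~\cite{AM,MP,KM}. What we believe to be new is the
seminorm of Lemma~\ref{seminorm} and its application to the graph.

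Section~\ref{prelims} fixes the definitions and states the two standard
facts we use. Section~\ref{auxiliary} proves the three lemmas, and
Section~\ref{mainsec} deduces the theorem and its Hadamard version.

\section{Preliminaries}\label{prelims}

Throughout, $X\neq\{0\}$ and $Y$ are real Banach spaces. For $f:X\to Y$,
the points at which $f$ is \emph{pointwise Lipschitz} form the set
\[
S(f)=\Big\{x\in X:\limsup_{u\to x}\frac{\|f(u)-f(x)\|}{\|u-x\|}<\infty\Big\}.
\]
We write $f'(x,v)=\lim_{t\to0}(f(x+tv)-f(x))/t$ when this limit exists.
The mapping $f$ is \emph{G\^ateaux differentiable} at $x$ if $f'(x,\cdot)$
is a bounded linear operator defined on all of~$X$. It is \emph{Hadamard
differentiable} at $x$ if, in addition, the limit is uniform for $v$ in
each compact set.

\begin{definition}[\cite{PZ}]
Suppose that $X$ is separable, $0\neq v\in X$, and $\e>0$. A Borel set
$B\subset X$ belongs to $\tilde\mcA(v,\e)$ if $\vp^{-1}(B)$ has Lebesgue
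measure zero for every $\vp:\R\to X$ for which $t\mapsto\vp(t)-tv$ is
$\e$-Lipschitz. The class $\tilde\mcA(v)$ consists of the countable unions
of members of $\bigcup_{\e>0}\tilde\mcA(v,\e)$. Finally, $B\in\tilde\mcA$
if, for every sequence $(v_n)$ of non-zero vectors with dense linear span,
there are $B_n\in\tilde\mcA(v_n)$ with $B=\bigcup_nB_n$.
\end{definition}

It is immediate that $\tilde\mcA(v)$ and $\tilde\mcA$ are closed under
countable unions. We need two facts about mappings of one real variable.

\begin{itemize}
\item[(F1)] If $Y$ has RNP, in particular if $Y=\R$, then every Lipschitz
mapping $\R\to Y$ is differentiable almost everywhere. This is one of the
standard characterizations of RNP; see~\cite[Theorem~5.21]{BL}.
\item[(F2)] A Lipschitz mapping from a subset of $\R$ into a Banach space
$W$ has a Lipschitz extension $\R\to W$. (Extend it to the closure by
continuity, then affinely to the bounded complementary intervals and by
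constants to the unbounded ones.)
\end{itemize}

\section{Auxiliary results}\label{auxiliary}

\begin{lemma}\label{seminorm}
Let $Z$ be a separable normed space and let $d:Z\to[0,\infty)$ be
$1$-Lipschitz. There is a countable family $\mcF$ of $1$-Lipschitz
functions $Z\to[0,\infty)$ such that $d\in\mcF$ and, whenever $d(p)=0$,
\begin{equation}\label{Ndef}
N_p(w):=\sup\Big\{\limsup_{t\to0}\frac{g(p+tw)}{|t|}:
g\in\mcF,\ g(p)=0\Big\}
\end{equation}
is a seminorm on $Z$ with $N_p(w)\leq\|w\|$.
\end{lemma}

\begin{proof}
Fix a countable dense set $Q\subset Z$. Given a $1$-Lipschitz
$g:Z\to[0,\infty)$, a vector $q\in Q$, and rational $c,\delta>0$, put
\[
g_{q,c,\delta}(z)=\sup_{|t|<\delta}\big(g(z+tq)-c|t|\big).
\]
This function is finite and $1$-Lipschitz, and $g_{q,c,\delta}\geq g\geq0$.
Let $\mcF$ consist of $d$ and all functions obtained from it by finitely
many such operations. Then $\mcF$ is countable.

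Let $d(p)=0$. As a function of $w$, each upper limit in~\eqref{Ndef} is
absolutely homogeneous and $1$-Lipschitz, and lies between $0$ and
$\|w\|$. Hence the same holds for~$N_p$, and by continuity it remains only
to prove that
\[
N_p(w+q)\leq N_p(w)+N_p(q)\qquad(w\in Z,\ q\in Q).
\]
Take $g\in\mcF$ with $g(p)=0$ and a rational $c>N_p(q)$. There is a
rational $\delta>0$ such that $g(p+tq)\leq c|t|$ for $|t|<\delta$. This
says that $g_{q,c,\delta}(p)=0$, so $g_{q,c,\delta}$ is one of the
functions in~\eqref{Ndef}. By its definition,
\[
g(p+tw+tq)\leq g_{q,c,\delta}(p+tw)+c|t|\qquad(|t|<\delta).
\]
Therefore $\limsup_{t\to0}g(p+t(w+q))/|t|\leq N_p(w)+c$. Take the supremum
over $g$ and let $c$ decrease to $N_p(q)$.
\end{proof}

Until the end of this section, assume that $X$ is separable and $Y$ has
RNP. Fix a mapping $f:X\to Y$ and an open set $U\subset X$ for which
\[
G=G(f,U):=\{a\in U:\|f(u)-f(a)\|\leq\|u-a\|\text{ for all }u\in U\}
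\]
is non-empty. If $a_i\in G$ and $a_i\to a\in U$, then
$\|f(a)-f(a_i)\|\leq\|a-a_i\|\to0$, and passing to the limit in the
defining inequality gives $a\in G$. So $G$ is relatively closed in~$U$,
hence Borel. As $f|_G$ is $1$-Lipschitz, the closed linear span $W$ of
$f(G)$ is separable.

Give $Z=X\times W$ the norm $\|(u,y)\|=\|u\|+\|y\|$, and apply
Lemma~\ref{seminorm} to the distance from the graph of $f|_G$,
\[
d(u,y)=\inf_{a\in G}\big(\|u-a\|+\|y-f(a)\|\big).
\]
For $x\in G$ we abbreviate $N_{(x,f(x))}$ to $N_x$, and we define the
quotient seminorm
\[
\sigma_x(v)=\inf_{y\in W}N_x(v,y)\qquad(v\in X).
\]
It is continuous, since $\sigma_x(v)\leq N_x(v,0)\leq\|v\|$.

\begin{lemma}\label{derivative}
If $x\in G$ and $\sigma_x\equiv0$, then $f$ is G\^ateaux differentiable
at~$x$, and the graph of $f'(x,\cdot)$ is the kernel of~$N_x$.
\end{lemma}

\begin{proof}
For $u\in U$, $y\in W$, and $a\in G$ we have
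$\|f(u)-y\|\leq\|u-a\|+\|f(a)-y\|$. Thus
\begin{equation}\label{vertical}
\|f(u)-y\|\leq d(u,y)\qquad(u\in U,\ y\in W).
\end{equation}
Apply this at the points $(x+tv,f(x)+ty)$. Since $d\in\mcF$, we get
\begin{equation}\label{quotient}
\limsup_{t\to0}\bigg\|\frac{f(x+tv)-f(x)}{t}-y\bigg\|\leq N_x(v,y)
\qquad(v\in X,\ y\in W).
\end{equation}
In particular, $\|y\|\leq N_x(0,y)$.

Given $v\in X$, choose $y_i\in W$ with $N_x(v,y_i)\to0$. Then
\[
\|y_i-y_j\|\leq N_x(0,y_i-y_j)\leq N_x(v,y_i)+N_x(v,y_j),
\]
so $(y_i)$ converges to some $y\in W$, and $N_x(v,y)=0$ by continuity.
By~\eqref{quotient}, any $y$ with $N_x(v,y)=0$ is the derivative $f'(x,v)$.
Hence $f'(x,\cdot)$ is defined on all of $X$ and its graph is the kernel
of $N_x$, a linear subspace. So $f'(x,\cdot)$ is linear, and
$\|f'(x,v)\|\leq\|v\|$ because $x\in G$.
\end{proof}

\begin{lemma}\label{curves}
If $0\neq v\in X$ and $\e>0$, then
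$\{x\in G:\sigma_x(v)>\e\}\in\tilde\mcA(v,\e)$.
\end{lemma}

\begin{proof}
By continuity, we may restrict $t$ in~\eqref{Ndef} to the rationals, and
$y$ in the definition of $\sigma_x$ to a fixed countable dense subset
of~$W$. The family $\mcF$ is countable, its members are continuous, and
$x\mapsto(x,f(x))$ is continuous on the Borel set~$G$. So
$x\mapsto\sigma_x(v)$ is a Borel function on $G$, and our set is Borel.

Let $\vp:\R\to X$ be such that $t\mapsto\vp(t)-tv$ is $\e$-Lipschitz.
By~(F2), there is a Lipschitz $h:\R\to W$ which agrees with $f\circ\vp$ on
$\vp^{-1}(G)$. The curve $\gamma=(\vp,h):\R\to Z$ is Lipschitz. By~(F1), at
almost every $s\in\R$ the mapping $h$ and all the countably many real
functions $g\circ\gamma$, $g\in\mcF$, are differentiable. Fix such an $s$
with $x:=\vp(s)\in G$. It suffices to show that $\sigma_x(v)\leq\e$.

Put $p=\gamma(s)=(x,f(x))$ and $w=(v,h'(s))$; note that $h'(s)\in W$,
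as $W$ is closed. If $g\in\mcF$ and $g(p)=0$, then $g\circ\gamma$ has a
minimum at~$s$, so its derivative there is zero and
$g(\gamma(s+t))=o(|t|)$. Since $g$ is $1$-Lipschitz,
\begin{align*}
g(p+tw)&\leq g(\gamma(s+t))+\|\vp(s+t)-\vp(s)-tv\|+\|h(s+t)-h(s)-th'(s)\|\\
&\leq\e|t|+o(|t|)\qquad(t\to0).
\end{align*}
Hence $\sigma_x(v)\leq N_x(w)\leq\e$.
\end{proof}

\section{Main theorem}\label{mainsec}

\begin{theorem}[Duda~\cite{D}]\label{mainthm}
Suppose that $X$ is a separable Banach space, $Y$ is a Banach space with
RNP, and $f:X\to Y$ is an arbitrary mapping. Then, for some
$E\in\tilde\mcA$, the mapping $f$ is G\^ateaux differentiable at each
$x\in S(f)\setminus E$.
\end{theorem}

\begin{proof}
For an open set $U\subset X$, put, in the notation of
Section~\ref{auxiliary},
\[
E(f,U)=\{x\in G(f,U):\sigma_x\not\equiv0\},
\]
with $E(f,U)=\emptyset$ if $G(f,U)=\emptyset$. By Lemma~\ref{derivative},
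$f$ is G\^ateaux differentiable at each point of $G(f,U)\setminus E(f,U)$.
Let $(v_n)$ be any sequence of non-zero vectors with dense linear span. A
continuous seminorm which vanishes at every $v_n$ vanishes identically, so
\[
E(f,U)=\bigcup_n\bigcup_k\{x\in G(f,U):\sigma_x(v_n)>1/k\}.
\]
By Lemma~\ref{curves}, the inner union belongs to $\tilde\mcA(v_n)$. As
$E(f,U)$ was defined without reference to $(v_n)$, this shows that
$E(f,U)\in\tilde\mcA$.

Now let $\mcU$ be a countable base of open sets of $X$. The sets
$G(f/m,U)$, where $m\in\N$ and $U\in\mcU$, cover $S(f)$. Applying the
above to the mappings $f/m$, we see that
$E=\bigcup_{m\in\N}\bigcup_{U\in\mcU}E(f/m,U)$ has the required properties.
\end{proof}

The strengthening obtained by Zaj\'\i\v{c}ek~\cite{Z1} needs no further
exceptional set.

\begin{corollary}\label{hadamard}
With $E$ as constructed above, $f$ is Hadamard differentiable at each
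$x\in S(f)\setminus E$.
\end{corollary}

\begin{proof}
After replacing $f$ by $f/m$, we may assume that
$x\in G(f,U)\setminus E(f,U)$. Let $T=f'(x,\cdot)$, so that $\|T\|\leq1$.
The functions
\[
r_t(v)=d(x+tv,f(x)+tTv)/|t|\qquad(t\neq0)
\]
are $2$-Lipschitz on~$X$. They tend to $0$ pointwise as $t\to0$, since
$N_x(v,Tv)=0$ by Lemma~\ref{derivative}. Hence they tend to $0$ uniformly
on any compact set~$K$. For small $t$ we have $x+tK\subset U$, and then
\eqref{vertical} gives $\|(f(x+tv)-f(x))/t-Tv\|\leq r_t(v)$ for all
$v\in K$.
\end{proof}

\end{document}
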